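\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Pf}{\operatorname{Pf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[The largest MDS matrices in characteristic two]{The largest MDS matrices in characteristic two are Cauchy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\ge 8$ be a power of two. A square matrix over $\F_q$ with no vanishing minor has order at most $q/2$. We prove that every such matrix of order $q/2$ is a Cauchy matrix, up to scaling of rows and columns. Equivalently, every arc of $q$ points in $\p^{q/2-1}(\F_q)$ lies on a normal rational curve. The missing point of the curve is given by an explicit formula in the minors of the dual arc. As consequences, we count the matrices, and show that there is a unique self-dual MDS code of length $q$.
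\end{abstract}
\maketitle

\section{Introduction}

In \cite{s55}, Segre asked how large a set of points in general position in a finite projective space can be, and what the large sets look like. We work with the corresponding hyperplane arrangements.

\begin{defn}
An arc of rank $k$ and size $n\ge k$ is a set $\A$ of $n$ linear forms on a $k$-dimensional $\F_q$-vector space $W$, any $k$ of which are linearly independent.
\end{defn}

The basic example is the normal rational curve, of size $q+1$: take $W$ to be the binary forms of degree $k-1$, and evaluate at the points of $\p^1(\F_q)$. An arc determines two mutually orthogonal codes
\[
C=\{(\alpha(v))_{\alpha\in\A}\mid v\in W\},\qquad
D=\Big\{r\in\F_q^{\A}\;\Big|\;\sum r_\alpha\alpha=0\Big\}.
\]
Both are maximum distance separable (MDS). For a code of dimension $j$, this means that any $j$ coordinate functions are independent on it. Thus the coordinate functions on $D$ form an arc of rank $n-k$, the {\em dual arc}, whose dual is again $\A$. The arc $\A$ lies on a normal rational curve exactly when $C$ is a generalized Reed--Solomon code. If $[\,\mathrm{Id}\mid M\,]$ is a generator matrix of a code, then the code is MDS if and only if no minor of $M$ vanishes, and $M$ is then called an {\em MDS matrix}. Roth and Seroussi \cite{rs} show that Reed--Solomon codes correspond in this way to Cauchy matrices.

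The MDS conjecture asserts that $n\le q+1$ when $4\le k\le q-2$. Ball \cite{b} proved it for prime $q$. For even $q$ it was recently proved by Kumar \cite{k} and by Chen and Huang \cite{ch}, and \cite{lin} treats all characteristics. So for even $q\ge8$, the largest square MDS matrices have order $q/2$.

\subsection{Extension theorems}
Segre's third problem asks which arcs of size at most $q$ extend to a normal rational curve. The usual approach is by induction on the rank. For $B\subseteq\A$ with $|B|<k$, let $W_B$ be the common kernel of the forms in $B$. Restricting $\A\setminus B$ to $W_B$ gives an arc of rank $k-|B|$, the {\em projection} of $\A$ from $B$. A normal rational curve projects from its own points into normal rational curves, and there is a converse (see also Kaneta and Maruta \cite{km}).

\begin{thm}[{\cite[Theorem 24]{bl}}]\label{proj}
Let $\A$ be an arc of rank $k$, with $4\le k\le q-1$. If the projections of $\A$ from two distinct elements lie on normal rational curves, then so does $\A$.
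\end{thm}

For even $q$, Tallini \cite{t} proved that plane arcs of size $q$ always extend. Blokhuis, Bruen and Thas \cite{bbt} and Storme and Thas \cite{st} obtained extension theorems in higher rank. For arcs of size $q$, these apply up to rank roughly $\sqrt q/2$. Arcs of size $q+1$ in characteristic two are studied in \cite{two}. However, an MDS matrix of order $q/2$ gives an arc of size only $q$, in rank $q/2$. To classify such matrices one must first show that the arc extends.

\subsection{Statement of results}
From now on $q=2d\ge 8$ is a power of two. The following matrices attain the maximal order.

\begin{exm}\label{firstex}
List the elements of $\F_q$ as $x_1,\ldots,x_d,y_1,\ldots,y_d$, and choose $a_i,b_j\in\F_q^*$. By Cauchy's determinant formula,
\begin{equation}\label{cauchy}
M=\left(\frac{a_ib_j}{x_i+y_j}\right)_{1\le i,j\le d}
\end{equation}
is an MDS matrix. Its arc is a normal rational curve with the point at infinity removed. We will see that this point can be recovered from the minors of $M$, by a formula which makes sense for any MDS matrix of order $d$.
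\end{exm}

\begin{thm}\label{main}
Every arc of size $q$ and rank $q/2$ over $\F_q$ lies on a normal rational curve. Equivalently, every MDS matrix of order $q/2$ over $\F_q$ has the form \eqref{cauchy}.
\end{thm}

This solves Segre's problem for arcs of size $q$ in the middle rank, for every even $q\ge 8$. We do not settle the other ranks. The proof is in \S 3, and rests on a family of linear relations constructed in \S 2. To pass from relations to extensions we use

\begin{prop}\label{ext}
Let $\A$ be an arc of size $n$ and rank $k\le n-2$. If $D$ has a hyperplane $D_0$ which is an MDS code, then the dual arc is contained in an arc of size $n+1$.
\end{prop}

\begin{proof}
Let $\gamma$ be a linear form on $D$ with kernel $D_0$. Any $n-k-1$ coordinate functions are independent on $D_0$, so together with $\gamma$ they are independent on $D$. Hence $\gamma$ may be added to the dual arc.
\end{proof}

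\section{Line arrangements in characteristic two}

Let $\A$ have rank $k\ge3$ and size $n$, and suppose that
\[
e=n-k-d\ge0.
\]
Fix a determinant function on $W^*$. In characteristic two it does not depend on the order of its arguments. For $B\subseteq \A$ put $Q_B=\prod_{\alpha\in\A\setminus B}\alpha$.

\begin{defn}
For $I\subseteq\A$ with $|I|=k-1$, define $p_I\in W_I$ and $\mu_I\in\F_q^*$ by
\[
\ell(p_I)=\det(I,\ell)\ \text{ for all }\ell\in W^*,\qquad \mu_I=Q_I(p_I)^{-1}.
\]
\end{defn}

Fix $B\subseteq\A$ with $|B|=k-3$, and restrict all forms to $W_B$. The elements $\alpha\in\A\setminus B$ define $m=n-k+3\ge d+3$ lines $L_\alpha$ in the plane $\p(W_B)$, no three concurrent. We abbreviate $p_{B\cup\{\alpha,\beta\}}$ and $\mu_{B\cup\{\alpha,\beta\}}$ to $p_{\alpha\beta}$ and $\mu_{\alpha\beta}$, so $p_{\alpha\beta}$ represents the node $L_\alpha\cap L_\beta$. Each line carries $m-1$ nodes and
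\[
t=q+2-m=d-1-e
\]
other rational points.

Given $\alpha$, choose $y,z\in W^*$ with $\det(B,\alpha,y,z)=1$, and let $\Delta_\alpha$ be the restriction of $y^qz+yz^q$ to $L_\alpha$. This binary form is invariant under $SL_2(\F_q)$, hence independent of the choice, and it has a simple zero at each rational point. Taking $y=\beta$ gives $z(p_{\alpha\beta})=1$, so
\begin{equation}\label{one}
(\Delta_\alpha/\beta)(p_{\alpha\beta})=1.
\end{equation}
The next lemma is Segre's tangent envelope \cite{s67}. We give the proof because we need the exact normalization.

\begin{lem}\label{env}
There is a form $\phi$ of degree $t$ on $W_B$ such that $\phi\, Q_{B\cup\{\alpha\}}=\Delta_\alpha$ on $L_\alpha$ for every $\alpha\in\A\setminus B$. Moreover $\phi(p_{\alpha\beta})=\mu_{\alpha\beta}$.
\end{lem}

\begin{proof}
The quotient $f_\alpha=\Delta_\alpha/Q_{B\cup\{\alpha\}}$ is a form of degree $t$ on $L_\alpha$, and \eqref{one} gives
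\[
f_\alpha(p_{\alpha\beta})=\mu_{\alpha\beta}=f_\beta(p_{\alpha\beta}).
\]
Choose $t+2\le m$ of the lines. For each of their nodes, the product of the $t$ chosen lines which miss it vanishes at all their other nodes. So there is a form $\phi$ of degree $t$ taking the value $\mu_{\alpha\beta}$ at each of these $p_{\alpha\beta}$. On a chosen line $L_\alpha$, the forms $\phi$ and $f_\alpha$ agree at $t+1$ points, so they are equal. On any other line they then agree at the $t+2$ intersections with the chosen lines, and again are equal.
\end{proof}

The Frobenius vector field $\sum x_i^q\partial_i$ is tangent to every rational line. We now show that its coefficients are the mixed second partials of $\phi\,Q_B$.

\begin{lem}\label{square}
Let $x_1,x_2,x_3\in W^*$ satisfy $\det(B,x_1,x_2,x_3)=1$. Then there is a form $A$ on $W_B$ such that
\[
\phi\,Q_B=A^2+x_1^qx_2x_3+x_1x_2^qx_3+x_1x_2x_3^q.
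\]
\end{lem}

\begin{proof}
The form $F=\phi\,Q_B$ has even degree $q+2$, so each of its monomials has zero or two odd exponents. As $\F_q$ is perfect,
\[
F=A^2+a_1^2x_2x_3+a_2^2x_1x_3+a_3^2x_1x_2,\qquad \deg a_i=d.
\]
Let $p=p_{\alpha\beta}$ and write $F=\alpha\beta H$. By Lemma~\ref{env}, $H(p)=1$. Since $\alpha$ and $\beta$ vanish at $p$,
\[
a_1(p)^2=(\partial_2\partial_3F)(p)
=\partial_2\alpha\,\partial_3\beta+\partial_3\alpha\,\partial_2\beta
=\det(B,\alpha,\beta,x_1)=x_1(p)=x_1(p)^q.
\]
Thus $a_1+x_1^d$ vanishes at all the nodes. Its degree is $d<m-1$, so it vanishes on each of the $m$ lines, and is therefore zero. The same holds for $a_2+x_2^d$ and $a_3+x_3^d$.
\end{proof}

\begin{prop}\label{rel}
Let $E\subseteq\A$ with $|E|=k-2$, and let $h$ be a form of degree $e$ on $W$. Then
\[
\sum_{\alpha\in\A\setminus E}\big(\mu_{E\cup\{\alpha\}}\,h(p_{E\cup\{\alpha\}})\big)^2\,\alpha=0\quad\text{in }W^*.
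\]
\end{prop}

\begin{proof}
The spaces $W_{E\setminus\{\beta\}}$ with $\beta\in E$ span $W$. So it suffices to fix $\beta\in E$, put $B=E\setminus\{\beta\}$, and show that the sum vanishes on each $v\in W_B$. Apply Lemma~\ref{square} with $x_3=\beta$. Since $x_3$ divides $Q_B$, we have $A=x_3A_1$, and on $W_B$
\[
\phi\,Q_E=x_3A_1^2+x_1^qx_2+x_1x_2^q+x_1x_2x_3^{q-1}.
\]
Differentiate in the direction $v=(v_1,v_2,v_3)$ and restrict to $L_\beta$. The result is
\[
v_3A_1^2+v_2x_1^q+v_1x_2^q=g^2
\]
for a binary form $g$ of degree $d$ over $\F_q$. On the other hand $\phi\,Q_E=\alpha H$ with $H(p_{\alpha\beta})=1$, so the same derivative has value $\alpha(v)$ at $p_{\alpha\beta}$. Hence $\alpha(v)=g(p_{\alpha\beta})^2$, and
\[
\sum_{\alpha\in\A\setminus E}\mu_{\alpha\beta}^2\,h(p_{\alpha\beta})^2\,\alpha(v)
=\Big(\sum_{\alpha\in\A\setminus E}(\phi hg)(p_{\alpha\beta})\Big)^2.
\]
The binary form $\phi hg$ has degree $t+e+d=q-1$, so it defines a function on the rational points of $L_\beta$. By Lemma~\ref{env}, $\phi$ vanishes at those rational points which are not nodes. The inner sum is therefore a sum over all of $\p^1(\F_q)$. This is zero for any binary form of degree $q-1$: the affine points contribute minus the leading coefficient, and the point at infinity contributes the leading coefficient.
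\end{proof}

Restricted to $W_E$, these are relations of the kind used by Ball \cite{b}. We will need their validity on all of $W$.

\section{Main Theorem}

We prove Theorem~\ref{main} by extending the arc one step, and then identifying the extension. The first step is the case $e=0$ of Proposition~\ref{rel}.

\begin{prop}\label{step}
Every arc of size $q$ and rank $d$ is contained in an arc of size $q+1$.
\end{prop}

\begin{proof}
Duality is an involution on arcs of size $q$ and rank $d$, so it is enough to extend the dual of an arbitrary such arc $\A$. Let $\{\varepsilon_\alpha\}$ be the standard basis of $\F_q^{\A}$, and set
\begin{equation}\label{lambda}
\lambda=\sum_{|I|=d-1}\mu_I^2\,\bigwedge_{\alpha\in I}\varepsilon_\alpha\ \in\ \bigwedge\nolimits^{d-1}\F_q^{\A}.
\end{equation}
Contract $\lambda$ with a word $(\alpha(v))\in C$. The coefficient indexed by a set $E$ of size $d-2$ is $\sum_{\alpha\notin E}\mu_{E\cup\{\alpha\}}^2\alpha(v)$, which vanishes by Proposition~\ref{rel} with $h=1$. Since $C$ is the annihilator of $D$, it follows that $\lambda\in\bigwedge^{d-1}D$.

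But $\dim D=d$, so every element of $\bigwedge^{d-1}D$ is decomposable. Thus $\lambda$ is the Pl\"ucker vector of a hyperplane $D_0\subseteq D$. The Pl\"ucker coordinates $\mu_I^2$ are all nonzero, so $D_0$ is MDS, and Proposition~\ref{ext} applies.
\end{proof}

The next two lemmas concern arcs of sizes $q+2$ and $q+1$. The first is a case of \cite{k,ch}, the second belongs to the subject of \cite{two}, and we claim no priority for either. We derive both from the case $e=1$ of Proposition~\ref{rel}. For a linear form $h$ we have
\[
h(p_{E\cup\{\alpha\}})=\det(E,\alpha,h)=\alpha(v),
\]
where $v\in W_E$ depends only on $E$ and $h$, and every $v\in W_E$ arises. So when $e=1$,
\begin{equation}\label{eone}
\sum_{\alpha\in\A\setminus E}\mu_{E\cup\{\alpha\}}^2\,\alpha(v)^2\,\alpha=0\qquad\text{for all }v\in W_E.
\end{equation}

\begin{lem}\label{plus2}
There is no arc of size $q+2$ and rank $d+1$.
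\end{lem}

\begin{proof}
For such an arc $e=1$. Write $\A=E\sqcup E'\sqcup T$ with $|E|=|E'|=d-1$ and $|T|=4$. Each $\alpha\in T$ gives points $z_\alpha\in\p(W_E^*)$ and $z'_\alpha\in\p(W_{E'}^*)$. Choose coordinates on these two lines. Evaluating \eqref{eone} on $W_{E'}$ shows that the four points $(z_\alpha^2,z'_\alpha)$ are dependent in the Segre embedding of $\p^1\times\p^1$, so they lie on a curve of bidegree $(1,1)$. Their first coordinates are distinct, as are their second coordinates, so this curve is the graph of a projectivity.

Hence the cross ratios $\rho$ of $(z_\alpha)$ and $\rho'$ of $(z'_\alpha)$ satisfy $\rho'=\rho^2$. By symmetry $\rho=\rho'^2$, so $\rho^3=1$, and $\rho\neq1$ has at most two possible values. But if $E$ and three elements of $T$ are fixed, the $d\ge4$ choices for the last element of $T$ give distinct values of $\rho$.
\end{proof}

\begin{lem}\label{plus1}
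Every arc of size $q+1$ and rank $d$ is a normal rational curve.
\end{lem}

\begin{proof}
Here $e=1$ and $m=d+4$. Call a set $B\subseteq\A$ of size $d-3$ {\em degenerate} if
\begin{equation}\label{deg}
\mu_{12}\,\mu_{34}=\mu_{13}\,\mu_{24}
\end{equation}
whenever $1,2,3,4$ denote distinct elements of $\A\setminus B$.

\smallskip
\noindent{\em Step 1: $B$ is nondegenerate if and only if the projection from $B$ lies on a conic.}
The words of $D$ which vanish on $B$ form an MDS code of dimension four on $\A\setminus B$. Their coordinatewise square roots form another such code, with generator matrix $G$, say. For $\ell\in W_B^*$, let $M_\ell$ be the alternating $m\times m$ matrix with off-diagonal entries $\mu_{\alpha\beta}\,\ell(p_{\alpha\beta})$. By Proposition~\ref{rel}, the rows of $M_\ell$ lie in the row space of $G$. So if $G'$ is a right inverse of $G$, then
\[
M_\ell=G^TN_\ell\, G,\qquad\text{where } N_\ell=G'^TM_\ell\, G'
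\]
is an alternating $4\times4$ matrix, linear in $\ell$. For $\ell=\alpha$, row $\alpha$ of $M_\ell$ is zero. Column $\alpha$ of $G$ is then a nonzero vector in the kernel of $N_\alpha$. Thus the quadratic form $\Pf(N_\ell)$ vanishes at every point of the projection. If it is nonzero it defines a conic, which is smooth because it contains $m\geq 8$ points with no three collinear.

If instead $\Pf(N_\ell)\equiv0$, then all $4\times4$ Pfaffians of $M_\ell$ vanish:
\[
\mu_{12}\mu_{34}\,\ell(p_{12})\ell(p_{34})+\mu_{13}\mu_{24}\,\ell(p_{13})\ell(p_{24})+\mu_{14}\mu_{23}\,\ell(p_{14})\ell(p_{23})\equiv0.
\]
The three quadratic forms $\ell(p_{ij})\ell(p_{rs})$ are pairwise nonproportional, and their sum is zero by the Pl\"ucker relation. So the three coefficients are equal, and $B$ is degenerate.

Conversely, suppose the projection lies on a conic. Over $\overline{\F}_q$, choose coordinates so that $\alpha=c_\alpha(1,z_\alpha,z_\alpha^2)$ on $W_B$. By Vandermonde's formula,
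\[
\mu_{\alpha\beta}^{-1}=\prod_{\gamma\notin B\cup\{\alpha,\beta\}}\det(B,\alpha,\beta,\gamma)=r_\alpha r_\beta\,(z_\alpha+z_\beta)^{m-4}
\]
for some nonzero scalars $r_\alpha$. Since $m-4=d$ is a power of two, \eqref{deg} would imply $(z_1+z_2)(z_3+z_4)=(z_1+z_3)(z_2+z_4)$. This says $(z_1+z_4)(z_2+z_3)=0$, which is false.

\smallskip
\noindent{\em Step 2: either every $B$ is degenerate, or none is.}
Any two sets of size $d-3$ are linked by a sequence of single exchanges. So it suffices to fix $B_0$ of size $d-4$ and compare the sets $B_0\cup\{\alpha\}$. If two of them are nondegenerate, then by Step 1 and Theorem~\ref{proj} the projection from $B_0$ lies on a twisted cubic. By Step 1 again, all of them are nondegenerate.

Otherwise all are degenerate, with one possible exception $B_0\cup\{0\}$. Write $\mu_{ijr}$ for $\mu_{B_0\cup\{i,j,r\}}$. For distinct elements $1,2,3,4$ outside $B_0\cup\{0\}$, the degeneracy of $B_0\cup\{1\}$ and $B_0\cup\{4\}$ gives
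\[
\mu_{012}\,\mu_{134}=\mu_{013}\,\mu_{124},\qquad
\mu_{034}\,\mu_{124}=\mu_{024}\,\mu_{134}.
\]
Multiplying, $\mu_{012}\mu_{034}=\mu_{013}\mu_{024}$. So $B_0\cup\{0\}$ is degenerate too.

\smallskip
\noindent{\em Step 3: not every $B$ is degenerate.}
Suppose otherwise. By \eqref{deg}, the ratio $\mu_{E\cup\{\alpha\}}/\mu_{E\cup\{\beta\}}$ is unchanged when one element of $E\subseteq\A\setminus\{\alpha,\beta\}$ is exchanged, so it is independent of $E$. As $E$ can be chosen to avoid any three given elements, the ratio equals $s_\alpha/s_\beta$ for suitable $s_\alpha\in\F_q^*$. Now \eqref{eone} shows that $(s_\alpha^2\,\alpha(v)^2)_{\alpha\in\A}$ lies in $D$ for each $v\in W_E$. The spaces $W_E$ span $W$ and squaring is additive, so
\[
D_0=\{(s_\alpha^2\,\alpha(v)^2)_{\alpha\in\A}\mid v\in W\}\subseteq D.
\]
The code $D_0$ is MDS of dimension $d$, while $\dim D=d+1$. By Proposition~\ref{ext} there is an arc of size $q+2$ and rank $d+1$, contradicting Lemma~\ref{plus2}.

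\smallskip
Thus every projection of rank three lies on a conic. Theorem~\ref{proj} and induction on the rank finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{step} and Lemma~\ref{plus1}, an arc of size $q$ and rank $d$ is a normal rational curve with one point removed. Move this point to infinity. The coordinates are then indexed by $\F_q$, and
\begin{equation}\label{grs}
C=\{(u_x\,f(x))_{x\in\F_q}\mid f\in\F_q[X],\ \deg f<d\}
\end{equation}
for some $u_x\in\F_q^*$. Let $x_1,\ldots,x_d$ index the first $d$ coordinates and $y_1,\ldots,y_d$ the others, and put $P=\prod(X+x_i)$. Row $i$ of the generator matrix $[\,\mathrm{Id}\mid M\,]$ comes from a scalar multiple of $P/(X+x_i)$. So $M$ has the form \eqref{cauchy}, with $b_j=u_{y_j}P(y_j)$. Conversely, every matrix \eqref{cauchy} arises from a suitable choice of the $u_x$.
\end{proof}

\subsection{Enumeration and self-duality}
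The classification determines how many MDS matrices of maximal order there are, and restricts their symmetries.

\begin{cor}\label{cor}
Let $q\ge8$ be a power of two.
\begin{enumerate}
\item There are exactly $(q-2)!\,(q-1)^{q-1}$ MDS matrices of order $q/2$ over $\F_q$.
\item None of them is circulant.
\item Up to permutation of coordinates, the only self-dual MDS code of length $q$ over $\F_q$ is $\{(f(x))_{x\in\F_q}\mid\deg f<q/2\}$.
\end{enumerate}
\end{cor}

\begin{proof}
For a matrix \eqref{cauchy}, the quotient $M_{ij}M_{rs}/(M_{is}M_{rj})$ is a cross ratio of $x_i,x_r,y_j,y_s$. These cross ratios determine the list $(x,y)$ up to a projectivity. A projectivity which preserves $\F_q$ is affine, and every affine substitution can be absorbed into the $a_i$. Given $(x,y)$, the matrix determines $(a,b)$ up to $(ca,c^{-1}b)$. So the number of matrices is
\[
\frac{q!\,(q-1)^{q-1}}{q(q-1)},
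\]
which proves (1). If $M$ is circulant, the same uniqueness shows that the cyclic shift $x_i\mapsto x_{i+1}$, $y_j\mapsto y_{j+1}$ is an affine map of order $d\ge4$. But an affine map of $\F_q$ has order two or odd order, which proves (2). Finally, if the code \eqref{grs} is self-dual, then $\sum_xu_x^2x^i=0$ for $0\le i\le q-2$. The only solutions have $u_x$ constant, and these do give a self-dual code.
\end{proof}

\section{Examples}

\begin{exm}
We compute the vector \eqref{lambda} in the situation of Example~\ref{firstex}. Let $W$ be the polynomials of degree less than $d$, and let $\A$ consist of the evaluations at points of $\F_q$, so that $D=C$. For $I\subseteq\F_q$ of size $d-1$, let $V_I$ be the Vandermonde determinant. Then $\det(I,x)=V_I\prod_{y\in I}(x+y)$. Since $\prod_{x\neq y}(x+y)=1$ for each $y$,
\[
Q_I(p_I)=V_I^{d+1}\prod_{y\in I}\prod_{x\notin I}(x+y)=V_I^{d-1},
\qquad\text{so}\qquad \mu_I^2=V_I^{2-q}=V_I.
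\]
Hence $D_0$ consists of the polynomials of degree less than $d-1$. The new linear form is the coefficient of $X^{d-1}$, which is evaluation at infinity.
\end{exm}

\begin{exm}
Over $\F_8$ there are $720\cdot7^7$ MDS matrices of order four. Over $\F_{256}$, the MDS matrices of order $128$ form $254!$ orbits under scaling of rows and columns. The field $\F_4$ is exceptional: the hexacode gives an MDS matrix of order three. There the argument of Lemma~\ref{plus2} yields no contradiction, because every cross ratio satisfies $\rho^3=1$.
\end{exm}

\begin{exm}
In rank three, the conclusion of Theorem~\ref{main} fails: $q-1$ points of a conic together with its nucleus form an arc of size $q$ which lies on no conic. Proposition~\ref{rel} still applies in this rank. Take a hyperoval consisting of the points $(1,x,f(x))$ together with $(0,1,0)$ and $(0,0,1)$, where $\deg f\le q-2$, and let $E=\{(0,0,1)\}$. Then $e=d-1$, and the proposition gives
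\[
\sum_{x\in\F_q}x^{2i}f(x)=0\qquad\text{for }0\le i\le d-1.
\]
This is the theorem of Segre and Bartocci \cite{sb} that $f$ has only terms of even degree.
\end{exm}

\noindent{\bf Concluding remarks.} Three questions are left open by this argument.
\begin{enumerate}
\item For an arc of size $q-1$ and rank $d-1$, the analogue of \eqref{lambda} lies in $\bigwedge^{d-2}D\simeq\bigwedge^2D^*$, so it is no longer decomposable for reasons of dimension. Must it be decomposable anyway when $q$ is large?
\item Does Theorem~\ref{main} hold in the neighboring ranks $q/2\pm1$? In rank $d-1$, the matrices $N_\ell$ have size five, and so have no Pfaffian conic.
\item Codes from elliptic curves give MDS matrices of order about $q/4$ which are not of Cauchy type. What is the largest order of such a matrix?
\end{enumerate}

\end{document}
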